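# A Short Proof of the Cai–Zhang Perturbation Bounds for Singular Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhang proved separate, rate-optimal $\sin\Theta$ bounds for the left and right singular subspaces of a perturbed matrix. We derive their theorem in a few lines from the two equations that define the leading singular vectors. Each equation gives one linear inequality between the left and right $\sin\Theta$ distances, and substituting one inequality into the other finishes the proof. The argument also removes a term from the denominator, weakens the gap condition, and applies to every unitarily invariant norm.

## 1. Introduction

Spectral methods for denoising, clustering, matrix completion and canonical correlation analysis estimate the singular subspaces of a matrix $X$ by those of a noisy version $\hat X=X+Z$; see Chen et al. (2021) for a survey. Their analysis usually begins with the $\sin\Theta$ theorem of Davis and Kahan (1970) or with its counterpart for singular subspaces, due to Wedin (1972). Wedin's theorem gives a single bound for both sides. This is wasteful for a long, thin matrix, where one side can be much more stable than the other.

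Cai and Zhang (2018) gave a separate bound for each side and showed that these bounds are rate-optimal. Their proof first establishes an auxiliary proposition through an entrywise analysis of the eigenvectors of a Gram matrix and a geometric series. It then estimates a trailing singular value and a projected block in order to apply that proposition. Lyu and Wang (2020) gave a shorter route to one-sided bounds and to the auxiliary proposition, based on an exact Hadamard product formula and a lemma on the norms of such products. Theirs is the simplest earlier treatment known to us. Other results that treat the two sides separately include Fierro and Bunch (1995), Dopico and Moro (2002) and Dong, Martinsson and Nakatsukasa (2022).

In this paper, we prove the Cai–Zhang theorem directly. Let $s_U$ and $s_V$ be the left and right $\sin\Theta$ distances. In the notation of Section 2, the singular vector equations give
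$$
\alpha s_U\le z_{21}+\beta s_V,\qquad \alpha s_V\le z_{12}+\beta s_U,
$$
and eliminating one unknown yields the theorem. Coupled inequalities of this kind go back to Wedin (1972). Our observation is that, when written for the blocks of $\hat X$ and solved for each side, they already contain the full result of Cai and Zhang.

Section 2 fixes notation, states the bounds and compares the argument with earlier ones. Section 3 comments on its scope. The proofs are in Section 4.

## 2. Perturbation Bounds for Singular Subspaces

### 2.1. Notation and Definitions

Write $a\wedge b=\min(a,b)$. Let $\mathbb O_{p,r}$ be the set of $p\times r$ matrices with orthonormal columns. For $V\in\mathbb O_{p,r}$, let $V_\perp$ complete $V$ to an orthogonal matrix. The singular values of a matrix $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, continued by zeros, and $\mathbb P_A$ is the orthogonal projection onto its column space. An empty matrix has norm zero.

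The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The symbol $\|\cdot\|_{\rm ui}$ stands for either of them, or for any other unitarily invariant norm. Such a norm depends only on the nonzero singular values and satisfies
$$
\|ABC\|_{\rm ui}\le\|A\|\,\|B\|_{\rm ui}\,\|C\| \tag{2.1}
$$
(Stewart and Sun, 1990, Section II.3).

For $V,\hat V\in\mathbb O_{p,r}$, the principal angles are $\theta_i=\arccos\sigma_i(V^\top\hat V)$, and $\sin\Theta(V,\hat V)={\rm diag}(\sin\theta_1,\dots,\sin\theta_r)$. The matrix
$$
(V_\perp^\top\hat V)^\top(V_\perp^\top\hat V)=I_r-(V^\top\hat V)^\top(V^\top\hat V)
$$
has eigenvalues $\sin^2\theta_i$, so
$$
\|\sin\Theta(V,\hat V)\|_{\rm ui}=\|V_\perp^\top\hat V\|_{\rm ui}. \tag{2.2}
$$

### 2.2. Perturbation Upper Bounds

Let $X,Z\in\mathbb R^{p_1\times p_2}$, $\hat X=X+Z$ and $1\le r\le p_1\wedge p_2$. Split singular value decompositions of $X$ and $\hat X$ after the $r$ largest singular values:
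$$
X=U\Sigma_1V^\top+U_\perp\Sigma_2V_\perp^\top,\qquad
\hat X=\hat U\hat\Sigma_1\hat V^\top+\hat U_\perp\hat\Sigma_2\hat V_\perp^\top. \tag{2.3}
$$
Here $U,\hat U\in\mathbb O_{p_1,r}$ and $V,\hat V\in\mathbb O_{p_2,r}$. If singular values are tied, any choice of decomposition is allowed. Following Cai and Zhang, put
$$
Z_{12}=\mathbb P_UZ\mathbb P_{V_\perp},\qquad Z_{21}=\mathbb P_{U_\perp}Z\mathbb P_V,\qquad z_{12}=\|Z_{12}\|,\qquad z_{21}=\|Z_{21}\|,
$$
$$
\alpha=\sigma_r(U^\top\hat XV),\qquad \beta=\|U_\perp^\top\hat XV_\perp\|.
$$

The result to be proved is Theorem 1 of their paper.

**Theorem 1 (Cai and Zhang, 2018).** *Suppose that $\Delta:=\alpha^2-\beta^2-z_{12}^2\wedge z_{21}^2>0$. Then*
$$
\|\sin\Theta(V,\hat V)\|\le\frac{\alpha z_{12}+\beta z_{21}}{\Delta}\wedge1,\qquad
\|\sin\Theta(V,\hat V)\|_F\le\frac{\alpha\|Z_{12}\|_F+\beta\|Z_{21}\|_F}{\Delta}\wedge\sqrt r,
$$
$$
\|\sin\Theta(U,\hat U)\|\le\frac{\alpha z_{21}+\beta z_{12}}{\Delta}\wedge1,\qquad
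\|\sin\Theta(U,\hat U)\|_F\le\frac{\alpha\|Z_{21}\|_F+\beta\|Z_{12}\|_F}{\Delta}\wedge\sqrt r.
$$

We obtain it in the following stronger form.

**Theorem 2 (Separate bounds in unitarily invariant norms).** *If $\alpha>\beta$, then*
$$
\|\sin\Theta(V,\hat V)\|_{\rm ui}\le\frac{\alpha\|Z_{12}\|_{\rm ui}+\beta\|Z_{21}\|_{\rm ui}}{\alpha^2-\beta^2},\qquad
\|\sin\Theta(U,\hat U)\|_{\rm ui}\le\frac{\alpha\|Z_{21}\|_{\rm ui}+\beta\|Z_{12}\|_{\rm ui}}{\alpha^2-\beta^2}. \tag{2.4}
$$

**Remark 1.** The coefficients in (2.4) cannot be lowered. To see this, take the example used by Cai and Zhang for their lower bounds:
$$
r=1,\qquad X=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix},\qquad Z=\varepsilon\begin{bmatrix}0&b\\c&0\end{bmatrix},\qquad b,c\ge0.
$$
For small $\varepsilon>0$, diagonalizing $\hat X^\top\hat X$ shows that the angle $\theta$ between $V$ and $\hat V$ satisfies
$$
\tan2\theta=\frac{2\varepsilon(\alpha b+\beta c)}{\alpha^2-\beta^2+\varepsilon^2(c^2-b^2)},
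\qquad\text{so}\qquad
\sin\theta=\frac{\alpha z_{12}+\beta z_{21}}{\alpha^2-\beta^2}+O(\varepsilon^3).
$$
Replacing each entry by that multiple of $I_r$ and padding with zeros extends the example to every $r\le(p_1\wedge p_2)/2$.

**Remark 2.** Theorem 2 does not change the rate. Let $\eta$ be either bound in (2.4) for the spectral norm. Then $\eta\ge(z_{12}\wedge z_{21})/(\alpha-\beta)$, which gives $z_{12}^2\wedge z_{21}^2\le\eta^2(\alpha^2-\beta^2)$. Thus whenever $\eta<1$ we have $\Delta>0$, and the corresponding fraction in Theorem 1 lies between $\eta$ and $\eta/(1-\eta^2)$. This agrees with the lower bounds of Cai and Zhang.

Our proof does not use their auxiliary proposition. Their statistical applications do, so we record that it follows from the same elimination.

**Proposition 1 (Cai and Zhang, 2018, for the spectral and Frobenius norms).** *Let $X$ and $V$ be as in (2.3), and let $W\in\mathbb O_{p_2,r}$ satisfy $\sigma_r(XW)>\sigma_{r+1}(X)$. Then*
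$$
\|\sin\Theta(V,W)\|_{\rm ui}\le\frac{\sigma_r(XW)\,\|\mathbb P_{XW}XW_\perp\|_{\rm ui}}{\sigma_r^2(XW)-\sigma_{r+1}^2(X)}.
$$

### 2.3. Comparisons with Earlier Proofs

Cai and Zhang analyze the *trailing* singular vectors of $\hat X$. They therefore need an upper bound on $\sigma_{r+1}(\hat X)$, which is the source of the term $z_{12}^2\wedge z_{21}^2$. We use the *leading* singular vectors, for which the only spectral information needed is the immediate inequality $\sigma_r(\hat X)\ge\alpha$. The auxiliary proposition, the series expansion, the trailing singular value estimate and the projection estimate all become unnecessary.

The one-sided theorem of Lyu and Wang (2020, Theorem 3.5) has the same algebraic shape as (2.4), with the singular values of $X$ and $\hat X$ and the residuals $Z\hat V$ and $Z^\top\hat U$ in place of the block quantities. They solve the singular vector equations entry by entry and then bound the resulting Hadamard products. Applied to the block diagonal part of $\hat X$, their formula and lemma would also lead to (2.4) in the spectral and Frobenius norms. We take norms before solving, so only a pair of scalar inequalities remains and neither tool is needed.

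The estimate behind that pair is Wedin's (1972, Section 3); see Li, Truhar and Zhang (2024, Lemma 2.3) for a recent account. The classical argument keeps only the inequality for the larger distance. In the present notation this gives
$$
\max(s_U,s_V)\le\frac{\max(\|Z_{12}\|_{\rm ui},\|Z_{21}\|_{\rm ui})}{\alpha-\beta}.
$$
Keeping both inequalities replaces the maximum in the numerator by an average with weights $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$, and this is (2.4).

Bounds of the form (2.4) are known when one off-diagonal block vanishes. Dong, Martinsson and Nakatsukasa (2022, Theorem 5.4) give such bounds for the randomized SVD. As we recall them, the bounds of Fierro and Bunch (1995) for triangular decompositions are the spectral norm version of this case, and Fierro (1996) studies general two-sided decompositions. We have not been able to check the text of the last two papers, and we claim no priority for inequality (2.4) itself. Our contribution is the short proof of Theorem 1.

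## 3. Discussions

The matrix $X$ enters the proof only through the identities $U_\perp^\top XV=0$ and $U^\top XV_\perp=0$. Theorem 2 therefore holds for arbitrary $U\in\mathbb O_{p_1,r}$ and $V\in\mathbb O_{p_2,r}$ if $Z_{12}$ and $Z_{21}$ are read as the off-diagonal blocks of $\hat X$. In this form it bounds the error of any proposed pair of subspaces. The proof also allows $\alpha$ to be replaced by any number in $(\beta,\sigma_r(\hat X)]$, and it applies to complex matrices after replacing transposes by adjoints.

The minimax lower bounds and the statistical applications of Cai and Zhang are separate results, which we do not reprove.

## 4. Proofs

**Proof of Theorem 2.** For every unit vector $w\in\mathbb R^r$,
$$
\|\hat XVw\|_2\ge\|U^\top\hat XVw\|_2\ge\alpha .
$$
By the max–min characterization of singular values, $\sigma_r(\hat X)\ge\alpha>0$. Hence $\|\hat\Sigma_1^{-1}\|\le1/\alpha$.

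Put $s_U=\|U_\perp^\top\hat U\|_{\rm ui}$ and $s_V=\|V_\perp^\top\hat V\|_{\rm ui}$. By (2.2), these are the two distances to be bounded. Multiply $\hat U=\hat X\hat V\hat\Sigma_1^{-1}$ on the left by $U_\perp^\top$, and insert $I=VV^\top+V_\perp V_\perp^\top$ after $\hat X$:
$$
U_\perp^\top\hat U=\Big[(U_\perp^\top\hat XV)(V^\top\hat V)+(U_\perp^\top\hat XV_\perp)(V_\perp^\top\hat V)\Big]\hat\Sigma_1^{-1}.
$$
The block $U_\perp^\top\hat XV=U_\perp^\top ZV$ has the same nonzero singular values as $Z_{21}$, and $\|V^\top\hat V\|\le1$. The triangle inequality and (2.1) therefore give
$$
\alpha s_U\le\|Z_{21}\|_{\rm ui}+\beta s_V. \tag{4.1}
$$
Transposing $X$ and $Z$ leaves $\alpha$ and $\beta$ unchanged, exchanges the left and right subspaces, and replaces $Z_{21}$ by $Z_{12}^\top$. So (4.1) also gives
$$
\alpha s_V\le\|Z_{12}\|_{\rm ui}+\beta s_U. \tag{4.2}
$$
Multiply (4.2) by $\alpha$ and apply (4.1):
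$$
\alpha^2s_V\le\alpha\|Z_{12}\|_{\rm ui}+\beta\|Z_{21}\|_{\rm ui}+\beta^2s_V.
$$
Since $\alpha>\beta$, this is the first bound in (2.4). The second follows by transposition. $\square$

**Proof of Theorem 1.** Since $0<\Delta\le\alpha^2-\beta^2$, Theorem 2 applies, and its denominator may be replaced by $\Delta$. Take the spectral and Frobenius norms. The bounds $1$ and $\sqrt r$ hold because $\sin\Theta$ is an $r\times r$ diagonal matrix with entries in $[0,1]$. $\square$

**Proof of Proposition 1.** Put $a=\sigma_r(XW)$ and $b=\sigma_{r+1}(X)=\|\Sigma_2\|$. Multiplying $W$ on the right by an orthogonal matrix changes neither side of the claim. We may thus assume that $XW=LS$, where $L\in\mathbb O_{p_1,r}$ and $S$ is diagonal with smallest diagonal entry $a>0$. Then $\mathbb P_{XW}=LL^\top$ and $W^\top X^\top L=S$, so
$$
LS=XW,\qquad WS=X^\top L-W_\perp(L^\top XW_\perp)^\top.
$$
Multiply these on the left by $U_\perp^\top$ and $V_\perp^\top$, respectively, and use (2.3):
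$$
U_\perp^\top L\,S=\Sigma_2V_\perp^\top W,\qquad
V_\perp^\top W\,S=\Sigma_2^\top U_\perp^\top L-V_\perp^\top W_\perp(L^\top XW_\perp)^\top.
$$
Set $x=\|V_\perp^\top W\|_{\rm ui}$, $y=\|U_\perp^\top L\|_{\rm ui}$ and $e=\|L^\top XW_\perp\|_{\rm ui}=\|\mathbb P_{XW}XW_\perp\|_{\rm ui}$. By (2.1), $ay\le bx$ and $ax\le by+e$. Hence $a^2x\le b^2x+ae$, and (2.2) completes the proof. $\square$
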